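\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A Short Proof of the Zipping Theorem for Lattice Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\zip}{zip}
\newcommand{\zerohat}{{\widehat{0}}}
\newcommand{\onehat}{{\widehat{1}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
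\maketitle

\begin{abstract}
Gustafson proved that a strong surjection of generator-enriched lattices
gives a sequence of zipping operations between their minor posets, and
deduced that minor posets are PL-spheres and hence Eulerian. We give a short
proof of the zipping theorem in full generality, with no use of rank,
thinness or a classification of joins. We also prove sphericity directly,
by realizing the dual of any minor poset on the boundary of a cross-polytope.
\end{abstract}

\section{Introduction}

Take a finite graph whose vertices carry labels, and delete and contract
edges in all possible ways, simplifying after each step. The graphs that
arise are partially ordered by the minor relation. For certain planar graphs
this poset is a lower interval in the uncrossing poset of electrical network
theory \cite{lam,thesis}, which Hersh and Kenyon \cite{hersh-kenyon} proved
to be the face poset of a regular CW complex.

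Gustafson \cite{gustafson} defined a minor poset for every finite lattice
with a chosen set of join generators. His main theorem
\cite[Theorem 5.2]{gustafson} says that if one such lattice maps onto another
by a strong map, then Reading's zipping operations \cite{reading} turn the
first minor poset into the second. It follows that every minor poset can be
zipped from the face lattice of a cube, and so is the face poset of a regular
CW sphere. The \textbf{cd}-index inequalities of \cite[Section 6]{gustafson}
rest on the same theorem.

Here we give a short proof of this theorem. We keep Gustafson's reduction to
maps that identify just two elements, and his observation that such a map
identifies minors in triples. His proof has three substantial preliminaries:
a case analysis showing that minor posets are graded and thin
\cite[Lemmas 3.3 and 3.4]{gustafson}, a description of all joins of minors
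\cite[Lemma 3.9]{gustafson}, and a description of join congruences by a poset
of edges \cite[Lemma 4.3]{gustafson}. None of them is needed below. We record
a minor as a single subset of the lattice, so that a strong map acts on minors
by taking images. This action visibly sends lower intervals \emph{onto} lower
intervals, and for any such map of posets a lowest nontrivial fiber is a zipper
as soon as it has the form $\{a,b,a\vee b\}$.

We also show that the sphere can be written down with no zipping at all.
Assign a real number to each generator, delete the negative generators and
contract the positive ones. The points on the boundary of the cross-polytope
that give the same minor form a cell, and these cells realize the dual of the
minor poset.

Sections~\ref{minors section} and~\ref{poset section} describe minors and the
minor poset in terms of subsets. Section~\ref{factoring section} factors strong
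surjections. The main theorem and its topological corollary are proved in
Section~\ref{zip section}. Section~\ref{explicit section}, which is independent
of Sections~\ref{factoring section} and~\ref{zip section}, constructs the
explicit sphere. The appendix recalls the zipping operation and some standard
topology; the proof of the main theorem takes only a definition from it.

\section{Lattice minors}
\label{minors section}

The following notions are due to Gustafson \cite{polymatroids}. All posets in
this paper are finite.

\begin{definition}
A \emph{generator-enriched lattice} $(L,G)$ consists of a lattice $L$ and a set
$G\subseteq L\setminus\{\zerohat\}$ of \emph{generators} such that each element
of $L$ is a join of generators, the empty join being $\zerohat$. Let
$I\subseteq G$ have join $z$. The \emph{deletion} by $I$ has minimum $\zerohat$
and generators $G\setminus I$. The \emph{contraction} by $I$ has minimum $z$
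and generators $\{z\vee g:g\in G\}\setminus\{z\}$. In both cases joins are
computed in $L$. A \emph{minor} of $(L,G)$ is the result of any sequence of
deletions and contractions.
\end{definition}

It is convenient to list the minimum together with the generators. For
$T\subseteq L$ and $z\in L$ write $z\vee T=\{z\vee t:t\in T\}$, and write
$\gen{T}$ for the set of joins of nonempty subsets of $T$. We identify a set
$T$ that has a least element with the generator-enriched lattice
$(\gen{T},T\setminus\{\min T\})$. Thus $(L,G)$ itself is the set
\[G_0=G\cup\{\zerohat\}.\]
The deletions of $T$ are now the subsets of $T$ containing $\min T$, and the
contractions of $T$ are the sets $z\vee T$ for $z\in\gen{T}$. In this notation
\cite[Lemmas 3.6 and 3.7]{polymatroids} read as follows.

\begin{lemma}
\label{minor lemma}
A set $S$ is a minor of $T$ if and only if there is an element $z$ with
\begin{equation}
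\label{minor eq}
z\in\gen{T}\quad\text{and}\quad z\in S\subseteq z\vee T.
\end{equation}
This element is necessarily $\min S$.
\end{lemma}

\begin{proof}
A set satisfying \eqref{minor eq} is a deletion of the contraction $z\vee T$.
Conversely, the family of such sets contains $T$ and is closed under deletion.
It is closed under contraction too: if $w\in\gen{S}$ then $w\in\gen{T}$ and
$w\ge z$, so $w\in w\vee S\subseteq w\vee T$.
\end{proof}

\section{The minor poset}
\label{poset section}

\begin{definition}
The \emph{minor poset} $\M(L,G)$ is the set of minors of $(L,G)$, with
$S\le T$ when $S$ is a minor of $T$, together with a least element
$\emptyset$.
\end{definition}

Let $B_n$ be the lattice of subsets of $\{1,\dots,n\}$, generated by its set
$\irr(B_n)$ of singletons.

\begin{example}[{\cite[Proposition 3.7]{gustafson}}]
\label{cube}
For $X\subseteq Y$ in $B_n$ let $S(X,Y)=\{X\}\cup\{X\cup\{i\}:i\in Y\}$, so
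that $\gen{S(X,Y)}$ is the interval $[X,Y]$. By Lemma~\ref{minor lemma} the
minors of $S(X,Y)$ are the sets $S(X',Y')$ with
$X\subseteq X'\subseteq Y'\subseteq Y$. The intervals of $B_n$ are the vertex
sets of the nonempty faces of the $n$-cube, so $\M(B_n,\irr(B_n))$ is the face
lattice of this cube.
\end{example}

\begin{definition}
A \emph{strong surjection} $f:(L,G)\to(K,H)$ is a join-preserving map
$f:L\to K$ with $f(G_0)=H_0$.
\end{definition}

Such a map is onto, since $K=\gen{H_0}$. A map of posets $F:P\to Q$ is called
\emph{closed} if
\[F(P_{\le p})=Q_{\le F(p)}\quad\text{for all }p\in P.\]
Closed maps preserve order, and a closed bijection is an isomorphism.

\begin{lemma}
\label{closed lemma}
If $f:(L,G)\to(K,H)$ is a strong surjection, then $F(S)=f(S)$ defines a closed
surjection $F:\M(L,G)\to\M(K,H)$.
\end{lemma}

\begin{proof}
Let $T$ be a minor of $(L,G)$. We have $\gen{f(T)}=f(\gen{T})$ and
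$f(z)\vee f(T)=f(z\vee T)$. So by Lemma~\ref{minor lemma} the minors of $f(T)$
are the sets $U$ with $f(z)\in U\subseteq f(z\vee T)$ for some $z\in\gen{T}$.
The image of a minor of $T$ has this form, and any such $U$ is the image of the
minor $(z\vee T)\cap f^{-1}(U)$ of $T$. Thus $f$ sends the minors of $T$ onto
the minors of $f(T)$. The case $T=G_0$ shows that $F$ is well defined and onto,
and the general case shows that it is closed.
\end{proof}

\section{Factoring strong surjections}
\label{factoring section}

Call a strong surjection \emph{elementary} if its only nontrivial fiber is a
pair $x<y$, and
\begin{equation}
\label{elementary eq}
u>x\quad\text{implies}\quad u\ge y.
\end{equation}
The factorization below is that of \cite[Lemmas 4.4 and 4.5]{gustafson}. We
obtain it by the familiar device of removing one meet-irreducible element at a
time.

\begin{lemma}
\label{factor lemma}
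Every strong surjection $f:(L,G)\to(K,H)$ is a composition of elementary strong
surjections followed by a bijective one.
\end{lemma}

\begin{proof}
Suppose $f$ is not injective. Each fiber is closed under joins and so has a
greatest element. Choose $x$ maximal among the elements that are not greatest
in their fibers, and let $y$ be greatest in the fiber of $x$. If $u>x$ then $u$
is greatest in its fiber and $f(u\vee y)=f(u\vee x)=f(u)$, so $u\ge y$. This is
\eqref{elementary eq}.

For any $u\in L$ it follows that either $u\le x$, and joining with $u$ fixes
$x$ and $y$, or else $u\vee x=u\vee y$. Identifying $x$ with $y$ therefore
respects joins. The quotient $L'$ is a finite join-semilattice with a minimum,
hence a lattice, and the quotient map $e$ is an elementary strong surjection
onto $(L',G')$, where $G'_0=e(G_0)$. We have $f=f'\circ e$ for a strong
surjection $f':(L',G')\to(K,H)$, and we finish by induction on $\abs{L}$.
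\end{proof}

\section{Minor posets as CW spheres}
\label{zip section}

The main theorem follows from two more lemmas, one about minors and one about
arbitrary posets. By a \emph{join triple} in a poset we mean a set of three
distinct elements $a,b,c$ such that $c$ is the least upper bound of $a$ and
$b$. Note that $a$ and $b$ are then incomparable.

\begin{lemma}
\label{fiber lemma}
If $f:(L,G)\to(K,H)$ is elementary, then every nontrivial fiber of the induced
map $F:\M(L,G)\to\M(K,H)$ is a join triple.
\end{lemma}

\begin{proof}
Let $x<y$ be the pair identified by $f$. A subset of $K$ is the image of just
one subset of $L$ unless it contains $f(x)$. In that case it is the image of
exactly three, namely
\[A=R\cup\{x\},\qquad B=R\cup\{y\},\qquad C=R\cup\{x,y\}\]
for some $R\subseteq L\setminus\{x,y\}$. We claim that for each minor $T$ of
$(L,G)$,
\begin{equation}
\label{join eq}
C\text{ is a minor of }T\iff A\text{ and }B\text{ are both minors of }T.
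\end{equation}
The claim suffices. Taking $T=G_0$ shows that if two of $A,B,C$ lie in
$\M(L,G)$ then all three do, and then \eqref{join eq} says that $C$ is the
least upper bound of $A$ and $B$.

Since $x<y$, either $A$ and $C$ have the same least element $z$, or neither has
a least element and both sides of \eqref{join eq} fail. If $z\ne x$ then $z$ is
also least in $B$, and by Lemma~\ref{minor lemma} each side says that
$z\in\gen{T}$ and $A\cup B\subseteq z\vee T$.

Now let $z=x$. Then $A$ is a deletion of $C$, and by \eqref{elementary eq} the
set $B$ is the contraction $y\vee C$. This gives the forward implication. If
$A$ and $B$ are minors of $T$, then $x,y\in\gen{T}$ and $A\subseteq x\vee T$.
As $y$ is a join of elements of $T$, some $t\in T$ has $t\le y$ and
$t\not\le x$. Then $x<x\vee t\le y$, so $y=x\vee t$ by \eqref{elementary eq}.
Hence $C\subseteq x\vee T$, and $C$ is a minor of $T$.
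\end{proof}

Zippers are recalled in Definition~\ref{zip def}. The idea of zipping the
fibers of a map from the bottom up is Reading's \cite[Theorem 5.5]{reading},
and is used again in \cite{ahh} and \cite{gustafson}. The next lemma isolates a
hypothesis under which it always works. Celaya, Loho and Yuen
\cite[Section 5]{cly} use a related kind of poset quotient, in dual form, to
merge the cells of a complex.

\begin{lemma}
\label{zip lemma}
Let $F:P\to Q$ be a closed surjection whose nontrivial fibers are all join
triples. These fibers can be zipped one after another, and the result is
isomorphic to $Q$.
\end{lemma}

\begin{proof}
We induct on the number of nontrivial fibers. If there are none then $F$ is an
isomorphism. Otherwise choose $q\in Q$ minimal with a nontrivial fiber
$\{a,b,c\}$, where $c=a\vee b$, and let $D=F^{-1}(Q_{<q})$. Each element of $D$
is alone in its fiber, so closedness puts it below both $a$ and $b$. Since $F$
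preserves order,
\[P_{<a}=P_{<b}=D\quad\text{and}\quad P_{<c}=D\cup\{a,b\}.\]
Thus $a,b,c$ form a zipper.

Let $\pi:P\to P'=\zip(P,c)$ be the map that merges $a,b,c$ into the new element
$w$, and write $F=F'\circ\pi$. The definition of the order on $P'$ says that
$\pi$ is closed. Hence so is $F'$, because
$F'(P'_{\le\pi(p)})=F(P_{\le p})=Q_{\le F(p)}$. No element of another
nontrivial fiber lies in $D=P'_{<w}$, so such an element has the same upper
bounds in $P'$ as in $P$. The nontrivial fibers of $F'$ are therefore still
join triples, and the induction hypothesis applies to $F'$.
\end{proof}

\begin{theorem}[{Gustafson \cite[Theorem 5.2]{gustafson}}]
\label{main theorem}
If there is a strong surjection $(L,G)\to(K,H)$, then a sequence of zipping
operations transforms $\M(L,G)$ into $\M(K,H)$. When $\abs{G}=\abs{H}$, all of
the zippers are proper.
\end{theorem}

\begin{example}
Let $L=\{\zerohat,p,q,\onehat\}$ be the Boolean algebra generated by $p$ and
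$q$, and let $f$ identify $p$, $q$ and $\onehat$. The minor poset of $L$ is a
square. Identifying $q$ with $\onehat$ gives the single triple
$\{q\},\{\onehat\},\{q,\onehat\}$, and zipping it leaves a triangle. Next,
identifying $p$ with $\onehat$ gives the two triples
\[\{p\},\{\onehat\},\{p,\onehat\}\quad\text{and}\quad
\{\zerohat,p\},\{\zerohat,\onehat\},\{\zerohat,p,\onehat\}.\]
Zipping the first leaves a bigon. Only then is the second a zipper, and zipping
it leaves a segment.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
A bijective strong surjection induces an isomorphism of minor posets, so by
Lemma~\ref{factor lemma} we may assume the given map is elementary. The induced
map is a closed surjection by Lemma~\ref{closed lemma}, and its nontrivial
fibers are join triples by Lemma~\ref{fiber lemma}. Apply
Lemma~\ref{zip lemma}.

If $\abs{G}=\abs{H}$ then no factor lowers the number of generators. At each
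stage the maximum $G_0$ thus fails to contain both $x$ and $y$, so it is not
the top $C$ of a triple.
\end{proof}

\begin{corollary}[{Gustafson \cite[Corollary 5.4]{gustafson}}]
\label{sphere corollary}
Every minor poset $\M(L,G)$ is Eulerian. If $G\ne\emptyset$, the order complex
of its proper part is a PL-sphere of dimension $\abs{G}-1$, and $\M(L,G)$ is
the face poset of a regular CW sphere.
\end{corollary}

\begin{proof}
If $G=\emptyset$ the poset is a two-element chain. Otherwise write
$G=\{g_1,\dots,g_n\}$. The map $X\mapsto\bigvee_{i\in X}g_i$ is a strong
surjection $(B_n,\irr(B_n))\to(L,G)$. By Example~\ref{cube} and
Theorem~\ref{main theorem}, we reach $\M(L,G)$ from the face lattice of the
$n$-cube by zipping proper zippers. The order complex of the proper part of
this face lattice is the barycentric subdivision of the boundary of the cube,
a PL-sphere of dimension $n-1$. Now apply Theorem~\ref{reading theorem} and
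Proposition~\ref{sphere facts}.
\end{proof}

\section{An explicit sphere}
\label{explicit section}

In this section we prove Corollary~\ref{sphere corollary} a second time,
directly from Lemma~\ref{minor lemma} and without Reading's theorem. Assume
$G\ne\emptyset$. For $v\in\RR^G$ set
\[z_v=\bigvee\{g:v_g>0\},\qquad N_v=\{\zerohat\}\cup\{g:v_g\ge0\},\qquad
T_v=z_v\vee N_v.\]
Thus $T_v$ is the minor obtained by deleting the negative generators and
contracting the positive ones. Let $\Sigma=\{v:\sum_g\abs{v_g}=1\}$ be the
boundary of the cross-polytope.

We will straighten the set $\{v:T_v=S\}$ by a change of coordinates. The new
coordinates are bottleneck functions in the sense of Edmonds and Fulkerson
\cite{bottleneck}, and the shear we use is akin to the projection along
$(1,\dots,1)$ that realizes Bier spheres in \cite[Section 3]{bier}.

\begin{theorem}
\label{explicit theorem}
The sets $e_S=\{v\in\Sigma:T_v=S\}$, for minors $S\ne G_0$, are the open cells
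of a regular CW decomposition of $\Sigma$. The closure of $e_S$ is
$\{v\in\Sigma:T_v\ge S\}$, and is a PL-ball of dimension $\abs{G}-\abs{S}$.
\end{theorem}

\begin{proof}
Fix any minor $S$ and let $z=\min S$. Partition $G$ into the blocks
$E_h=\{g:z\vee g=h\}$ for $h\in z\vee G$. Every element of $S\setminus\{z\}$
indexes a block. Define
\[\varphi_z(v)=\max_{X\subseteq E_z,\ \bigvee X=z}\ \min_{g\in X}v_g,
\qquad\qquad
\varphi_h(v)=\max_{g\in E_h}v_g\quad(h\ne z).\]
When $z=\zerohat$ there is no block $E_z$, and conditions on $\varphi_z$ are to
be read as true. We claim that $T_v\ge S$ if and only if
\begin{equation}
\label{cell eq}
\varphi_z(v)\ge0,\qquad
\varphi_h(v)=0\ \text{ for }h\in S\setminus\{z\},\qquad
\varphi_h(v)\le0\ \text{ for }h\notin S,
\end{equation}
and that $T_v=S$ if and only if, in addition, all these inequalities are
strict.

The condition $z_v\le z$ is equivalent to $\varphi_h(v)\le0$ for all $h\ne z$.
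It follows both from $T_v\ge S$ and from \eqref{cell eq}, so we assume it. Then
\[z\vee T_v=z\vee N_v=\{z\}\cup\{h\ne z:\varphi_h(v)=0\}.\]
Also $\gen{T_v}$ consists of the elements $u\ge z_v$ of $\gen{N_v}$, so
$z\in\gen{T_v}$ exactly when $\varphi_z(v)\ge0$. The first part of the claim is
now Lemma~\ref{minor lemma}. For the second, $T_v=S$ means that $z_v=z$ and
$z\vee T_v=S$, and $z_v=z$ exactly when $\varphi_z(v)>0$.

Each $\varphi_h$ depends only on the coordinates in $E_h$, and grows by $t$
when $t$ is added to all of them. Pick $k\in E_h$, and replace the coordinates
in this block by $\varphi_h(v)$ and the differences $v_g-v_k$ for
$g\in E_h\setminus\{k\}$. This substitution has a piecewise linear inverse,
since
\[v_k=\varphi_h(v)-\varphi_h\bigl((v_g-v_k)_{g\in E_h}\bigr).\]
Doing so in every block gives a PL-homeomorphism $\Phi$ of $\RR^G$ that
commutes with positive scalars. By the claim, $\Phi$ carries the cone
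$Z=\{v:T_v\ge S\}$ onto a cone which, up to signs and the order of the
coordinates, is
\[Z'=\RR^i\times\RR_{\ge0}^j\times\{0\}^{\abs{S}-1},\]
and it carries $\{v:T_v=S\}$ onto the relative interior of $Z'$.

If $S=G_0$ then $Z=\{0\}$, so the sets $e_S$ with $S\ne G_0$ partition
$\Sigma$. If $S\ne G_0$ then \eqref{cell eq} contains at least one inequality,
so $j\ge1$ and $Z'\cap\Sigma$ is a PL-ball of dimension
$i+j-1=\abs{G}-\abs{S}$. The polyhedra $Z\cap\Sigma$ and $Z'\cap\Sigma$ are
links of the origin in $Z$ and $Z'$, so $Z\cap\Sigma$ is a PL-ball of the same
dimension. Following $\Phi$ by radial projection to $\Sigma$ shows that the
interior of this ball is $e_S$. Its boundary is then the union of the cells
$e_T$ with $S<T<G_0$.
\end{proof}

The cells $e_S$ are ordered oppositely to the proper part of $\M(L,G)$, and a
poset has the same order complex as its dual. By Proposition~\ref{cell facts}
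this order complex is PL-homeomorphic to $\Sigma$, and
Proposition~\ref{sphere facts} gives Corollary~\ref{sphere corollary} once
more.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

We collect here the background on zipping and PL-topology. The \emph{proper
part} of a poset $P$ with $\zerohat$ and $\onehat$ is
$\overline{P}=P\setminus\{\zerohat,\onehat\}$, and the \emph{order complex}
$\Delta(\overline{P})$ is the simplicial complex of its chains. The poset $P$
is \emph{Eulerian} if it is graded and $\mu(p,q)=(-1)^{\rk(q)-\rk(p)}$ whenever
$p\le q$. As in \cite{gustafson}, the face poset of a CW sphere includes the
empty face and an adjoined maximum.

\begin{definition}[{Reading \cite[Section 4]{reading}}]
\label{zip def}
Distinct elements $a,b,c$ of a poset $P$ form a \emph{zipper} if $c$ covers $a$
and $b$ and nothing else, $c=a\vee b$, and $P_{<a}=P_{<b}$. The zipper is
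\emph{proper} if $c$ is not maximal. \emph{Zipping} it produces the poset
$\zip(P,c)$ in which $a,b,c$ are replaced by one element $w$. The remaining
elements keep their order, and for each such element $p$,
\[p<w\iff p<c,\qquad\qquad w<p\iff a<p\ \text{ or }\ b<p.\]
\end{definition}

\begin{theorem}[{Reading \cite[Theorem 4.7]{reading}}]
\label{reading theorem}
Let $P$ have $\zerohat$ and $\onehat$, and let $P'$ be obtained by zipping a
proper zipper of $P$. If $\Delta(\overline{P})$ is a PL-sphere, then
$\Delta(\overline{P'})$ is a PL-sphere of the same dimension.
\end{theorem}

We use three textbook facts; see \cite[Chapters 1 and 2]{rourke-sanderson} and
\cite[Corollary 1.16]{hudson}. Points that correspond under a PL-homeomorphism
of polyhedra have PL-homeomorphic links. In a simplicial PL-sphere, the link of
each face is a PL-sphere. A PL-homeomorphism between the boundaries of two
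PL-balls extends to a PL-homeomorphism of the balls. The following consequences
are well known.

\begin{proposition}
\label{sphere facts}
If $\Delta(\overline{P})$ is a PL-sphere, then $P$ is Eulerian and is the face
poset of a regular CW sphere.
\end{proposition}

\begin{proof}
A sphere is pure, so $P$ is graded. The order complex of an open interval
$(p,q)$ is the link of a face of $\Delta(\overline{P})$, and so is a sphere of
dimension $\rk(q)-\rk(p)-2$. Its reduced Euler characteristic is $\mu(p,q)$ by
Hall's theorem, so $P$ is Eulerian. By Bj\"orner
\cite[Proposition 3.1]{bjorner}, a nontrivial poset with $\zerohat$ in which
every open interval $(\zerohat,q)$ is a sphere is the poset of faces of a
regular CW complex. Applied to $P\setminus\{\onehat\}$, this gives a complex
whose barycentric subdivision is the sphere $\Delta(\overline{P})$.
\end{proof}

\begin{proposition}
\label{cell facts}
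Suppose a polyhedron has a finite regular CW decomposition whose closed cells
are subpolyhedra and PL-balls. Then it is PL-homeomorphic to the order complex
of the poset of nonempty cells.
\end{proposition}

\begin{proof}
Build the map one cell at a time, in order of dimension. When a cell $e$ is
reached, the order complex of the cells below $e$ has been mapped
PL-homeomorphically onto the boundary of $e$. The cone over this complex with
apex $e$ is thus a PL-ball, and the map extends to a PL-homeomorphism from the
cone onto the closure of $e$.
\end{proof}

\end{document}
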